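# Weierstrass gap sequences on curves of given gonality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be the Weierstrass semigroup at a point where a degree $k$ cover of $\mathbb P^1$ has ramification index $e$. Then $S\setminus(S+e)$ has at most $k$ elements. We prove the converse, for every $k$, when the multiplicity $m$ and the conductor $c$ of $S$ satisfy $m\ge 3k^2(c-m+2)$. For $k\ge5$ this range is optimal up to a factor depending on $k$. We deduce that the number of gap sequences on $k$-gonal curves of genus $g$ has order exactly $g^{2k-4}$, and we obtain a formula for the least gonality of a curve with a given semigroup in this range.

## Introduction

For a smooth projective complex curve $C$ of genus $g$ and a point $p\in C$, let $S(C,p)$ be the semigroup of pole orders of regular functions on $C\setminus\{p\}$. Hurwitz asked which numerical semigroups arise in this way. Not all of them do [Bu]. Eisenbud and Harris [EH] and Pflueger [P] proved general existence theorems, which require the (effective) weight to be less than $g$.

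We consider Hurwitz's question for curves of a given gonality $k$. The case $k=2$ is classical. For $k=3$, the ramification points of the pencil were treated by Coppens [C1], [C2] and Kato–Horiuchi [KH], and the unramified points by Kim [Ki]; see also [SV]. For $k=4,5$, Komeda [Ko1], [Ko2] treated the points of total ramification. Curves on toric surfaces supply further examples [Ka]. We know of no general criterion at the other points when $k\ge4$, and of no determination of the order of growth of the number of gap sequences.

For a numerical semigroup $S$, let $m$ be its least positive element, and let $c$ be the least integer with $[c,\infty)\subset S$. For $e\ge1$ put
$$\gamma_e(S)=\#\big(S\setminus(S+e)\big).$$

**Theorem A.** *Let $k\ge2$ and $e\ge1$.*

*(i) If a map $C\to\mathbb P^1$ of degree $k$ has ramification index $e$ at $p$, then $\gamma_e(S(C,p))\le k$.*

*(ii) Conversely, let $S$ be a numerical semigroup with $\gamma_e(S)\le k$ and*
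$$m\ge3k^2(c-m+2).\tag{0.1}$$
*Then $S=S(C,p)$ for a curve $C$ of gonality $k$ whose unique pencil of degree $k$ has ramification index $e$ at $p$.*

*In particular, if (0.1) holds for $k=\min_e\gamma_e(S)$, then this number is the least gonality of a curve having a point with semigroup $S$.*

For fixed $k$, the semigroups in (ii) can have weight of order $g^2$. They form a positive proportion of all semigroups that occur on $k$-gonal curves, which gives the following count.

Let $W(g,k)$ be the number of semigroups $S(C,p)$ with $C$ of genus $g$ and gonality $k$. Let $W_e(g,k)$ be the number of those occurring at a point where a pencil of degree $k$ has ramification index $e$.

**Theorem B.** *(i) Fix $k\ge3$ and $1\le e<k$. As $g\to\infty$,*
$$W_e(g,k)\asymp g^{2k-e-3},\qquad W(g,k)\asymp g^{2k-4}.$$
*More precisely, for all $k\ge3$ and $g\ge8k^3$,*
$$\binom{\lfloor g/(4k^2)\rfloor-2}{2k-4}\le W(g,k)\le k^2(2g)^{2k-4}.$$

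*(ii) For $k\le g$, at most $k(5g/k)^{2k}$ gap sequences occur on curves of genus $g$ and gonality at most $k$. This bound is $\exp(o(g))$ when $k=o(g)$.*

We do not obtain a classification outside the range (0.1). For $k\ge5$ the criterion fails if (0.1) is weakened to $m\ge c-m$ (Remark 3.2.3).

Theorem A(ii) follows from a statement that prescribes the Laurent coefficients of the functions, and not only their pole orders. Let $u$ be the coordinate on $\mathbb P^1$, fix $N\ge2$, and put
$$R=\mathbb C[u]/(u^N),\qquad A=\mathbb C[z]/(z^{eN}).$$
We view $A$ as a free $R$-module of rank $e$ via $u=z^e$. Call a subspace $V\subset A$ *admissible* if $V+uA=A$ and $V\cap u^{N-1}A=0$. Set
$$\rho(V)=\dim\,(V+uV)/V.$$

For $n\ge eN$, we say that $V$ is *realized in degree $k$ and order $n$* if there are

- a cover $\pi:C\to\mathbb P^1$ of degree $k$ and a point $p$ over $0$,
- a local parameter $z$ at $p$ with $\pi^*u\equiv z^e \bmod z^{eN}$,
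- a trivialization of $\mathcal O_C(np)$ near $p$,

such that $H^1(\mathcal O_C(np))=0$ and Taylor expansion gives an isomorphism $H^0(\mathcal O_C(np))/\mathbb C\to V$.

**Theorem C.** *Let $1\le e<k$, let $V\subset A$ be admissible, and let $n\ge3k^2N$. Then $V$ is realized in degree $k$ and order $n$ if and only if $\rho(V)\le k-1$. In this case $C$ can be chosen of gonality $k$, with $\pi$ as its only pencil of degree $k$.*

The necessity statements are elementary. They say that the Krichever subspace of $(C,p)$ (see [SW]) is stable under $z^{-e}$ up to finite codimension. This condition is familiar from the constrained KP hierarchy [HL].

For existence, we encode $V$ in a framed bundle of rank $k-1$ on $\mathbb P^1$. We realize a versal deformation of this bundle by line bundles on spectral curves [BNR]. We then attach one more sheet and smooth the nodes, so that the line bundles become limits of $\mathcal O(np)$. Versality lets us correct the change in the framed bundle caused by the smoothing.

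The closest earlier argument is that of Deopurkar and Patel [DP]. They deform singular covers to show that any vector bundle on a curve is, after a twist, of the form $\pi_*\mathcal O_C/\mathcal O$. Attaching a trivial sheet is a standard device for covers, and twisting by a component comes from the theory of limit linear series.

Section 1 contains the necessary conditions and the results on framed bundles. In Section 2 we construct the covers and prove Theorems A and C. Section 3 contains the proof of Theorem B and examples.

*Notation and conventions.* We work over $\mathbb C$, and families are complex analytic. Base polydiscs are centered at the origin and are shrunk when necessary. We put $Z=\operatorname{Spec}R\subset\mathbb P^1$ and $\mathcal O(j)=\mathcal O(j\cdot\infty)$, so that $\mathcal O(j)$ is trivialized on $Z$. An *$e$-string* of a set of integers is a maximal arithmetic progression of difference $e$ contained in it. Thus $\gamma_e(S)$ is the number of $e$-strings of $S$, and exactly $e$ of these are infinite.

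## 1. Jets of functions and framed bundles

### 1.1. The rank condition

**Lemma 1.1.1.** *If $\pi:C\to\mathbb P^1$ has degree $k$ and ramification index $e$ at $p$, then $\gamma_e(S(C,p))\le k$.*

*Proof.* There is a function $x$ with polar divisor $ep+D$, where $\deg D=k-e$ and $p\notin D$. Let $W=H^0(C\setminus\{p\},\mathcal O)$, and let $W'\subset W$ consist of the functions vanishing on $D$. Then $\dim W/W'\le k-e$ and $xW'\subset W$.

All but at most $k-e$ elements $s$ of $S=S(C,p)$ are therefore pole orders of elements of $W'$, and for these $s+e\in S$. Hence $S$ has at most $k-e$ finite $e$-strings. ∎

**Lemma 1.1.2.** *If $e<k$ and $V$ is realized in degree $k$ and order $n$, then $\rho(V)\le k-1$.*

*Proof.* The section $1$ of $\mathcal O_C(np)$ vanishes only at $p$, and no fiber of $\pi$ is supported at $p$. So $\mathcal V=\pi_*\mathcal O_C(np)/\mathcal O$ is a vector bundle of rank $k-1$.

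Since $n\ge eN$, Taylor expansion defines an $\mathcal O$-linear map $\mathcal V\to A$, and this map identifies $H^0(\mathcal V)$ with $V$. The sections vanishing at $\infty$ form a subspace of codimension at most $k-1$, and multiplication by $u$ sends this subspace into $H^0(\mathcal V)$. ∎

### 1.2. Framed bundles

Until the end of the proof of Theorem C, fix $r=k-1\ge e$ and an admissible $V$ with $\rho(V)\le r$.

**Definition 1.2.1.** A *framed bundle* is a vector bundle $\mathcal V$ of rank $r$ on $\mathbb P^1$ together with an $R$-linear isomorphism $\mathcal V|_Z\simeq A\oplus R^{r-e}$. We write $\mathrm{ev}:\mathcal V\to A$ for the map to the first summand.

**Lemma 1.2.2.** *There is a framed bundle $\mathcal V_0\simeq\bigoplus_{i=1}^r\mathcal O(v_i)$, with $-1\le v_i\le N-2$, such that $\mathrm{ev}$ maps $H^0(\mathcal V_0)$ isomorphically onto $V$.*

*Proof.* The subspace $V'=\{f\in V: uf\in V\}$ has codimension $\rho(V)$ in $V$. Consider the map
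$$V'\otimes\mathcal O(-1)\to V\otimes\mathcal O,\qquad f\mapsto uf\otimes1-f\otimes u.$$
It is injective on every fiber:

- At $\infty$ it is the inclusion, up to sign.
- At $\lambda\ne0,\infty$ it is multiplication by the unit $u-\lambda$ of $A$.
- At $0$ its kernel lies in $V\cap u^{N-1}A=0$.

The cokernel $\mathcal U$ is therefore a globally generated bundle of rank $\rho(V)$ with $H^0(\mathcal U)=V$. The multiplication map $V\otimes\mathcal O\to A$ factors through $\mathcal U$. It is surjective by Nakayama's lemma, since $V+uA=A$.

A section of $\mathcal U$ vanishing to order $N-1$ at $0$ maps into $V\cap u^{N-1}A$, so it is zero. Hence the summands of $\mathcal U$ have degrees in $[0,N-2]$.

Put $\mathcal V_0=\mathcal U\oplus\mathcal O(-1)^{r-\rho(V)}$, and extend the map to $A$ by zero. The surjection $\mathcal V_0|_Z\to A$ of free $R$-modules splits and has a free kernel. So it can be completed to a framing. ∎

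Two consequences will be used repeatedly:
$$H^1(\mathcal V_0)=0,\qquad\text{all summands of }\mathcal End\,\mathcal V_0\text{ have degrees in }[1-N,\,N-1].\tag{1.2.1}$$

### 1.3. A versal family

Let $U$ be a disc around $0\in\mathbb P^1$. Choose sections $\xi_1,\dots,\xi_b$ of $\mathcal End\,\mathcal V_0$ over $U\setminus\{0\}$ whose Čech classes form a basis of $H^1(\mathcal End\,\mathcal V_0(-Z))$.

For $s$ in a polydisc $T\subset\mathbb C^b$, glue $\mathcal V_0|_U$ to $\mathcal V_0|_{\mathbb P^1\setminus\{0\}}$ by $\exp(\sum s_i\xi_i)$, keeping the framing on $U$. This gives a family $\mathcal V=(\mathcal V_s)_{s\in T}$ of framed bundles. Let $\Delta$ be a disc with coordinate $t$.

**Lemma 1.3.1.** *Let $\mathcal V'$ be a family of framed bundles over $T\times\Delta$ whose restriction to $t=0$ is $\mathcal V$. Then for every sufficiently small $t$ there is $s\in T$ such that $\mathcal V'_{s,t}\simeq\mathcal V_0$ as framed bundles.*

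*Proof.* Put $\mathcal H_{s,t}=\mathcal Hom(\mathcal V_0,\mathcal V'_{s,t})$. By (1.2.1), $H^0(\mathcal H_{s,t}(-Z))$ vanishes at the origin, and hence nearby. The spaces $H^1(\mathcal H_{s,t}(-Z))$ thus form a holomorphic vector bundle of rank $b$.

The two framings define a section $\iota$ of $\mathcal H_{s,t}|_Z$. Its coboundary
$$\mu(s,t)\in H^1(\mathcal H_{s,t}(-Z))$$
is a holomorphic section of this vector bundle. For $t=0$ it is represented, up to sign, by the cocycle $\exp(\sum s_i\xi_i)-1$. So $\mu(0,0)=0$, and the derivative $\partial\mu/\partial s$ at the origin is an isomorphism. By the implicit function theorem, $\mu(s(t),t)=0$ for a holomorphic function $s(t)$ with $s(0)=0$.

At such a point, $\iota$ extends to a homomorphism $\mathcal V_0\to\mathcal V'_{s,t}$ that respects the framings. Its determinant is a nonzero section of a line bundle of degree $0$, so it is an isomorphism. ∎

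## 2. Construction of the covers

### 2.1. Spectral curves

We use the following form of the spectral correspondence [BNR, §3]. Let $\mathcal E$ be a bundle of rank $r$ on $\mathbb P^1$, and let $\phi:\mathcal E\to\mathcal E(\delta)$. The curve $\Gamma=\{\det(y-\phi)=0\}$ in the total space of $\mathcal O(\delta)$ has a finite projection $\pi$ to $\mathbb P^1$, with
$$\pi_*\mathcal O_\Gamma=\bigoplus_{i=0}^{r-1}\mathcal O(-i\delta).$$
If $\Gamma$ is smooth, then $\mathcal E=\pi_*L$ for a line bundle $L$ on $\Gamma$, with $y$ acting as $\phi$.

**Proposition 2.1.1.** *Over $T$ there are a family $\pi:\mathbf\Gamma\to\mathbb P^1\times T$ of smooth connected covers of degree $r$ and genus $h\le Nr(r-1)$, a section $\mathbf p$ over $0$, and a line bundle $\mathbf L$ with $\pi_*\mathbf L=\mathcal V$, such that:*

*(i) the connected component of $\pi^{-1}(Z\times T)$ containing $\mathbf p$ is $\operatorname{Spec}A\times T$;*

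*(ii) $\mathrm{ev}$ is restriction to this component, followed by a trivialization of $\mathbf L$ on it.*

*Proof.* Let $\tau$ be the endomorphism $z\oplus\operatorname{diag}(1,2,\dots,r-e)$ of $A\oplus R^{r-e}$. Consider the affine space
$$\Phi=\{\phi\in H^0(\mathcal End\,\mathcal V_0(2N)):\ \phi|_Z=\tau\}.$$
By (1.2.1), every summand of $\mathcal End\,\mathcal V_0(2N)(-Z)$ has degree at least $1$. So $\Phi$ is nonempty, and it surjects onto the space of $1$-jets of $\mathcal End\,\mathcal V_0(2N)$ at each point $x\ne0$.

Let $(\phi_0,\phi_1)$ be the $1$-jet of $\phi$ at $x$. If the spectral curve is singular at $(x,\lambda)$, then $\lambda$ is a multiple eigenvalue of $\phi_0$ and
$$\operatorname{tr}\big(\operatorname{adj}(\lambda-\phi_0)\,\phi_1\big)=0.$$
Matrices with a multiple eigenvalue form a hypersurface. Those with $\operatorname{adj}(\lambda-\phi_0)=0$ for some $\lambda$ have codimension $3$. For the remaining matrices, the displayed equation is a nontrivial condition on $\phi_1$. The bad jets therefore have codimension at least $2$. Since $x$ varies in a curve, a general $\phi\in\Phi$ has a spectral curve that is smooth over $\mathbb P^1\setminus\{0\}$.

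Near $0$ we have
$$\det(y-\phi)\equiv(y^e-u)\prod_{i=1}^{r-e}(y-i)\pmod{u^N}.\tag{2.1.1}$$
Since $N\ge2$, the curve is smooth over $0$ as well. The formula for $\pi_*\mathcal O_\Gamma$ shows that it is connected, of genus
$$h=\sum_{i=1}^{r-1}(2Ni-1)\le Nr(r-1).$$

Since $H^1(\mathcal End\,\mathcal V_0(2N)(-Z))=0$, the field $\phi$ extends to a holomorphic family $\phi_s:\mathcal V_s\to\mathcal V_s(2N)$ with $\phi_s|_Z=\tau$. The spectral curves remain smooth for small $s$. They form the family $\mathbf\Gamma$, and the spectral correspondence gives $\mathbf L$.

Let $\mathbf p=\{u=y=0\}$. Congruence (2.1.1) holds for every $s$, and it gives (i) with $z=y$. The summand of $\mathcal V_s|_Z$ supported at $\mathbf p$ is the one on which $\tau$ is nilpotent. This is $A$, with $y$ acting as $z$, which proves (ii). ∎

### 2.2. Adding a sheet

**Proposition 2.2.1.** *Let $n\ge3k^2N$. There is a family $\mathcal V'$ of framed bundles over $T\times\Delta$, restricting to $\mathcal V$ at $t=0$, with the following property.*

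*For every $(s,t)$ with $t\ne0$ there are a smooth connected cover $\pi:C\to\mathbb P^1$ of degree $k$ with doubly transitive monodromy, a point $p$ over $0$, and a local parameter $z$ at $p$ with $\pi^*u\equiv z^e\bmod z^{eN}$, such that*
$$\mathcal V'_{s,t}\simeq\pi_*\mathcal O_C(np)/\mathcal O.$$
*Under this isomorphism, $\mathrm{ev}$ is Taylor expansion at $p$ in some trivialization of $\mathcal O_C(np)$.*

*Proof.* **Step 1. The attaching points.** Let $(\Gamma_0,L_0,p_0)$ be the central fiber of the family in Proposition 2.1.1. We have $\chi(L_0)=\chi(\mathcal V_0)=\dim V\le rN$. So $L_0^{-1}(np_0)$ has degree
$$q=n-\dim V-h+1\ge2h+1,$$
because $3h+\dim V\le3Nr(r-1)+rN\le n$. This line bundle is therefore very ample and has $H^1=0$.

A general divisor in its linear system is reduced, and it avoids the fibers over $0$ and over the branch points. It also has no two points in the same fiber. Indeed, pairs of distinct points in a common fiber form a family of dimension at most $1$, and each pair imposes two conditions.

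Since $H^1=0$, this divisor extends to a divisor $\mathbf D\subset\mathbf\Gamma$ consisting of $q$ disjoint sections $x_1,\dots,x_q$, with
$$\mathcal O_{\mathbf\Gamma}(n\mathbf p-\mathbf D)\simeq\mathbf L.\tag{2.2.1}$$

**Step 2. Gluing and smoothing.** Glue $\mathbf\Sigma=\mathbb P^1\times T$ to $\mathbf\Gamma$ by identifying each $x_\nu$ with $\pi(x_\nu)$. This gives a family of nodal covers of degree $k$.

Choose a local coordinate $w$ on $\mathbb P^1$ that depends holomorphically on $s$ and is centered at $\pi(x_\nu(s))$. Over a small disc $|w|<2\epsilon$, the two sheets through the node are described by
$$\alpha\beta=0,\qquad w=\alpha+\beta.$$
Replace them by $\{\alpha\beta=t\}$, for $|t|<\epsilon^2/4$. Over the annulus $\epsilon<|w|<2\epsilon$, this double cover splits into the two sheets
$$\alpha=\tfrac w2\big(1\pm\sqrt{1-4t/w^2}\big),$$
which we identify with the old ones.

Do this at all $q$ nodes, with disjoint discs that avoid $0$ and the branch points, and with the same parameter $t$. We obtain a finite flat map of degree $k$,
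$$\pi:\mathcal C\to\mathbb P^1\times T\times\Delta.$$
The space $\mathcal C$ is smooth, since $(\alpha,\beta,s)$ are coordinates near the nodes. The divisor of $t$ is $\mathbf\Gamma+\mathbf\Sigma$. Outside the discs the family does not depend on $t$, so the section $\mathbf p$ and the parameter $z$ extend.

For $t\ne0$ the fiber $C$ is smooth and connected. Over the complement of the discs, it is the disjoint union of a connected cover of degree $k-1$ and a single sheet. Its monodromy group is thus transitive, and the stabilizer of one sheet is transitive on the others. So the monodromy is doubly transitive.

**Step 3. The bundle.** Put $\mathcal L=\mathcal O_{\mathcal C}(n\mathbf p+\mathbf\Gamma)$, with its canonical section $\sigma$. On a fiber with $t\ne0$, the pair $(\mathcal L,\sigma)$ is $(\mathcal O_C(np),1)$.

Since $\mathcal O(\mathbf\Gamma)\simeq\mathcal O(-\mathbf\Sigma)$, equation (2.2.1) gives $\mathcal L|_{\mathbf\Gamma}\simeq\mathbf L$. The section $\sigma$ vanishes on $\mathbf\Gamma$, and its restriction to $\mathbf\Sigma$ has as divisor exactly the nodes. Hence there is an exact sequence
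$$0\to\mathcal O_{\mathbf\Sigma}\xrightarrow{\ \sigma\ }\mathcal L|_{t=0}\to\mathbf L\to0.$$
Pushing it forward gives
$$0\to\mathcal O\xrightarrow{\ \sigma\ }(\pi_*\mathcal L)|_{t=0}\to\mathcal V\to0.$$
So $\sigma$ is a nowhere vanishing section of $\pi_*\mathcal L$ for $t=0$, and hence for small $t$. Therefore $\mathcal V'=\pi_*\mathcal L/\mathcal O\sigma$ is a vector bundle extending $\mathcal V$.

**Step 4. The framing.** The component of $\pi^{-1}(Z\times T\times\Delta)$ containing $\mathbf p$ is the divisor
$$P=eN\mathbf p=\operatorname{Spec}A\times T\times\Delta.$$
The section $\sigma$ vanishes on $P$, because $n\ge eN$. So restriction to $P$ factors through $\mathcal V'$.

Extend the trivialization of Proposition 2.1.1(ii) to a trivialization of $\mathcal L|_P$. This extends $\mathrm{ev}$ to $\mathcal V'$. Extend the other $r-e$ components of the framing to $R$-linear maps in any way. Together these maps give an isomorphism for $t=0$, and hence for small $t$. ∎

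### 2.3. Proof of Theorems A and C

*Proof of Theorem C.* Necessity is Lemma 1.1.2.

Suppose that $\rho(V)\le k-1$. Apply Lemma 1.3.1 to the family of Proposition 2.2.1, with a small $t\ne0$. We get a smooth connected cover $\pi:C\to\mathbb P^1$ of degree $k$ and an exact sequence
$$0\to\mathcal O\to\pi_*\mathcal O_C(np)\to\mathcal V_0\to0,$$
under which Taylor expansion at $p$ corresponds to $\mathrm{ev}$. By Lemma 1.2.2 and (1.2.1), we have $H^1(\mathcal O_C(np))=0$ and $H^0(\mathcal O_C(np))/\mathbb C\simeq V$. So $V$ is realized.

By Riemann–Roch, $C$ has genus $g=n-\dim V>(k-1)^2$. Since the monodromy is doubly transitive, there is no field strictly between $\mathbb C(u)$ and $\mathbb C(C)$.

Let $f$ be a nonconstant function on $C$ of degree at most $k$. If $f\notin\mathbb C(u)$, then $(u,f)$ maps $C$ birationally onto a curve in $\mathbb P^1\times\mathbb P^1$. This would give $g\le(k-1)^2$. So $f\in\mathbb C(u)$, and $f$ is a fractional linear function of $u$. Hence $C$ has gonality $k$ and a unique pencil of that degree. ∎

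*Proof of Theorem A.* Part (i) is Lemma 1.1.1.

For (ii), note that $e\le\gamma_e(S)\le k<m$. So $\{0\}$ is a finite $e$-string of $S$, and hence $e<k$. Put
$$N=c-m+2,\qquad n=c+e-1,\qquad V=\langle z^{\,n-s}:\ s\in S,\ 0<s\le n\rangle\subset A.$$
The exponents $0,\dots,e-1$ occur in $V$, and the largest exponent is $c-m+e-1<e(N-1)$. So $V$ is admissible.

The number $\rho(V)$ counts the $s\in S$ with $0<s\le n$ and $s-e\notin S$. Every $s>n$ has $s-e\in S$. Thus
$$\rho(V)=\gamma_e(S)-1\le k-1.$$
Finally, $n\ge m\ge3k^2N$ by (0.1).

Theorem C now gives $(C,p)$ and the pencil. The positive pole orders of functions in $H^0(\mathcal O_C(np))$ are exactly the elements of $S\cap[1,n]$. There are no gaps greater than $n$, since $H^1(\mathcal O_C(np))=0$. Hence $S(C,p)=S$.

The last assertion of the theorem follows from (i) and (ii). ∎

## 3. Counting gap sequences

### 3.1. Proof of Theorem B

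*Upper bounds in (i).* Let $C$ have gonality $k$ and let $e<k$. Then $1,\dots,e$ are gaps of $S=S(C,p)$. A gap $x$ ends an $e$-string of gaps exactly when $x+e$ is a nonzero element of $S\setminus(S+e)$. By Lemma 1.1.1, the gaps form $j\le k-1$ strings, and $e$ of them begin at $1,\dots,e$.

The gap set is determined by the first elements of the other $j-e$ strings and by $j-1$ of the lengths, since the lengths sum to $g$. All these numbers are less than $2g$. So
$$W_e(g,k)\le(k-e)(2g)^{2k-e-3}.$$

If $e=k$, then $k\in S$, and the gaps form $k-1$ strings beginning at $1,\dots,k-1$. This leaves at most $g^{k-2}$ possibilities. Summing over $e$ gives $W(g,k)\le k^2(2g)^{2k-4}$.

*Lower bounds in (i).* Let $g\ge8k^3$, and put
$$\ell=\lfloor g/(4k^2)\rfloor-2,\qquad \Lambda=\lfloor\ell/e\rfloor,\qquad d=k-1-e.$$
Choose integers $0<j_1<\dots<j_{2d}\le\Lambda$ and $0\le n_1,\dots,n_{e-1}<\Lambda$. Define
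$$J=\bigcup_{i=1}^{d}\{ej:\ j_{2i-1}\le j<j_{2i}\}\ \cup\ \bigcup_{a=1}^{e-1}\{a+ej:\ 0\le j<n_a\}\ \subset[1,\ell-1].$$
Set $m=g+1-\#J$ and
$$S=\{0\}\cup\big(m+(\mathbb Z_{\ge0}\setminus J)\big).$$

This set has $g$ gaps, and $c-m\le\ell$. Also
$$m\ge g-\ell\ge\tfrac34g\ge3k^2(\ell+2).$$
So $S$ satisfies (0.1), and it is a semigroup because $c\le2m$.

The $e$-strings of $S$ are $\{0\}$, a further $d+1$ strings in the residue class of $m$, and one further string in each of the other $e-1$ classes. Thus $\gamma_e(S)=k$. Different choices give different semigroups, so Theorem A yields
$$W_e(g,k)\ge\binom{\Lambda}{2d}\Lambda^{e-1}.$$
This has order $g^{2k-e-3}$. For $e=1$ it is the stated lower bound for $W(g,k)$.

*Part (ii).* If $C$ has gonality at most $k$, then $\gamma_e(S)\le k$ for some $e\le k$. The symmetric difference $X$ of $S$ and $S+e$ has $2\gamma_e(S)-e<2k$ elements, and it lies in $[0,3g-1]$. The pair $(e,X)$ determines $S$. So the number of semigroups is at most
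$$k\sum_{j\le2k}\binom{3g}{j}\le k\,(5g/k)^{2k}.\qquad∎$$

### 3.2. Examples

**Example 3.2.1.** At an unramified point of a pencil of degree $4$, the semigroup has the form
$$\{0\}\cup[a_1,b_1]\cup[a_2,b_2]\cup[c,\infty),$$
where either finite interval may be absent. Every semigroup of this form with $m\ge48(c-m+2)$ occurs at such a point of a tetragonal curve.

**Example 3.2.2.** Attach to a gap sequence $\ell_1<\dots<\ell_g$ the partition $\lambda$ with parts $\ell_i-i$, and let $\lambda'$ be its conjugate. If $\lambda$ has $d$ distinct nonzero parts, then $\gamma_1(S)=d+2$ and $c-m=\lambda_1+\lambda_1'$. Suppose that
$$g\ge(3k^2+1)(\lambda_1+\lambda_1'+2).$$
Then $\lambda$ occurs at an unramified point of a degree $k$ pencil on a $k$-gonal curve of genus $g$ if and only if $d\le k-2$.

Allowing ramification can lower the gonality. For $S=\{0,m,m+2,\dots,m+2d-2\}\cup[m+2d,\infty)$ with $m$ large, we have $\gamma_1(S)=d+2$ but $\gamma_2(S)=3$.

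**Remark 3.2.3.** Buchweitz's obstruction [Bu] shows that a hypothesis like (0.1) is needed for $k\ge5$. If $G$ is the gap set of a smooth curve of genus $g\ge2$, then products of holomorphic differentials give $\#(G+G)\le3g-3$. For $m\ge13$ take
$$G=[1,m-1]\cup\{2m-7,\ 2m-5,\ 2m-2,\ 2m-1\},$$
the case $m=13$ being Buchweitz's example. The complement $S$ is a semigroup with $g=m+3$, $c=2m$ and $\gamma_1(S)=5$. The set $G+G$ contains $[2,3m-2]$ and ten larger elements, so $\#(G+G)\ge3g-2$. Thus $S$ occurs on no smooth curve.

We do not know whether (0.1) can be dropped when $k=4$.
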